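# Algorithmic stability is almost always free: uncertainty quantification via cross-validation for arbitrary algorithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guarantees for cross-validation that hold conditional on the training data rest on algorithmic stability (cf. Amann et al., 2023). This condition cannot be dropped, and the known way of enforcing it for an arbitrary algorithm, bagging, pays for it with accuracy. We show that, over all sample sizes together, this price can be reduced to a constant. Every algorithm for a response in $[0,1]$ has an explicit black-box modification such that, for every distribution, the mean-squared leave-one-out instabilities at all sample sizes sum to at most $14$, while the cumulative excess risk over the original algorithm never exceeds $12$. For bagging with any fixed schedule, the worst-case product of these two sums grows linearly with the number of sample sizes. A polynomial-time variant loses only logarithmic factors. For the modified algorithm, and on average over the sample size, leave-one-out cross-validation is as accurate as an independent test set of size $n$, and inflated Jackknife and Jackknife+ intervals are conditionally conservative at the root-$n$ rate. For a fixed non-degenerate distribution, the usual normal confidence interval for the conditional risk is asymptotically exact along a set of sample sizes of density one. We also prove that exceptional sample sizes are unavoidable.

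## 1 Introduction

Cross-validation promises that the same $n$ observations can be used both to train a predictor and to assess it. Sample splitting does not offer this, since an assessment of accuracy $k^{-1/2}$ takes $k$ observations away from training. The promise is known to be kept by stable algorithms. We ask how much accuracy a statistician must give up in order to use a stable algorithm.

### 1.1 Background

Steinberger and Leeb (2023) proved that Jackknife prediction intervals for stable algorithms are asymptotically valid conditional on the training data. Liang and Barber (2023) obtained related results for the Jackknife+ and full conformal prediction. Amann et al. (2023) reduced the assumptions to stability and stochastic boundedness of the prediction error, and showed that stability essentially cannot be removed. Confidence intervals for the risk need more, namely a mean-squared instability of order $o(1/n)$ (Bayle et al., 2020). Without stability these methods can fail badly (Barber et al., 2021; Bian and Barber, 2023). With limited data, stability cannot be certified by black-box tests either (Kim and Barber, 2023).

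One may therefore try to enforce stability. Shalev-Shwartz et al. (2010) did so for every learnable problem by training on a vanishing fraction of the data. The sharpest general result we know is due to Soloff et al. (2024), who analyzed bagging (Breiman, 1996). Averaging any $[0,1]$-valued algorithm over all subsamples of size $n-L$ gives a mean-squared instability of at most $1/(4L)$, and this order is tight. Reaching the order $1/n$ thus costs a constant fraction of the sample. In high dimensions, such a loss can increase the risk by a constant.

Barber and Samworth (2026) extend this analysis to general ensembles. They single out the question of whether an arbitrary algorithm can be made stable without losing its performance. Chakraborty et al. (2026) determine trade-offs between stability and minimax risk in several specific estimation problems.

### 1.2 Our contributions

*First*, we show that the trade-off disappears at almost all sample sizes (Theorem 3.2). Any algorithm can be replaced by a data-adaptive average of its fits on subsamples, so that both the total instability and the cumulative excess mean-squared error are bounded by absolute constants. This holds for every distribution and in every dimension. Theorem 3.4 gives a polynomial-time version.

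*Second*, we obtain guarantees for cross-validation that assume nothing about the original algorithm. These are root-$n$ conditional coverage and risk estimation (Theorem 4.1) and a central limit theorem (Theorem 4.2).

*Third*, we show that no data-independent bagging schedule comes close (Proposition 5.1).

*Fourth*, we show that the word "almost" is needed. At one prescribed sample size, no procedure improves on the order of the bagging trade-off (Proposition 5.2).

The construction uses known tools from online learning: the update $w\mapsto w(1+\eta r)$ of Cesa-Bianchi et al. (2007), the fixed-share device of Herbster and Warmuth (1998), and competition with experts that depend on the learner's own forecast (Vovk, 2007). Foster and Stine (2021) observed that filtering out excess volatility improves a sequence of forecasts, and Saha et al. (2012) relate stability to regret against a fixed comparator. To our knowledge, the new idea here is to let an algorithm compete with its own leave-one-out average. Its instability can then be charged to its learning curve, which telescopes.

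### 1.3 Organization of the paper

Section 2 fixes the setting. Section 3 contains the stabilization results and Section 4 their consequences for cross-validation. Section 5 gives the lower bounds. Appendix A treats unbounded and vector-valued responses, and the remaining appendices contain the proofs.

## 2 Setting

### 2.1 The data

Let $\mathcal X$ be a measurable space and let $z_i=(y_i,x_i)$, $i\ge0$, be i.i.d. with an arbitrary distribution $P$ on $[0,1]\times\mathcal X$. The training data are $T_n=(z_1,\dots,z_n)$ and the test point is $z_0$. A superscript $\setminus i$ or $\setminus ij$ deletes the indicated observations and keeps the order of the others. Our finite sample bounds are uniform in $P$ and $\mathcal X$, so they also apply to high-dimensional triangular arrays.

### 2.2 The prediction algorithm

An algorithm is a sequence $\mathcal A=(\mathcal A_n)_{n\ge0}$ of measurable maps $(x,T_n)\mapsto\mathcal A_n(x,T_n)\in[0,1]$. Symmetry in the training data is not required. For a randomized algorithm, the seed is drawn once and used in all fits, and we condition on it together with the training data. The *risk* and the *instability* of $\mathcal A$ are

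$$
R_n(\mathcal A)=\mathbb E\big(y_0-\mathcal A_n(x_0,T_n)\big)^2,\qquad
s_n(\mathcal A)=\frac1n\sum_{i=1}^n\mathbb E\big(\mathcal A_n(x_0,T_n)-\mathcal A_{n-1}(x_0,T_n^{\setminus i})\big)^2 ,
$$

with $s_n=0$ for $n\le0$. For bounded predictors, the stability condition of Amann et al. (2023) is equivalent to $s_n\to0$. We also put

$$
d_n(\mathcal A,\mathcal B)=\mathbb E\big(\mathcal A_n(x_0,T_n)-\mathcal B_n(x_0,T_n)\big)^2 .
$$

One step of bagging is the operator $S$ given by $(S\mathcal A)_0=\mathcal A_0$ and

$$
(S\mathcal A)_n(x,T_n)=\frac1n\sum_{i=1}^n\mathcal A_{n-1}(x,T_n^{\setminus i}).
$$

Thus $(S^L\mathcal A)_n$ averages $\mathcal A$ over all subsamples of size $n-L$.

### 2.3 The goal

Given $\mathcal A$, we look for an algorithm $\mathcal B$ that does not depend on $P$, whose risk essentially does not exceed that of $\mathcal A$, and whose instability is of order $1/n$. For prediction intervals we distinguish the *general case*, in which $P$ is arbitrary, from the *continuous case*:

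**Definition 2.1.** Assumption **CC**$(\kappa)$ holds if $y_0$ given $x_0$ has a Lebesgue density bounded by $\kappa$. Necessarily $\kappa\ge1$.

### 2.4 Notation

The quantiles of a distribution function $F$ are $Q_\alpha^F=\inf\{t:F(t)\ge\alpha\}$, so $Q_0^F=-\infty$. We use the following form of the Efron–Stein inequality (Boucheron et al., 2013, Theorem 3.1). If $Z$ is a square-integrable function of independent variables, and $Z_i$ is any function of all of them except the $i$-th, then $\operatorname{Var}Z\le\sum_i\mathbb E(Z-Z_i)^2$.

## 3 Stabilization of an arbitrary algorithm

Expanding squares shows that every algorithm satisfies

$$
s_n(\mathcal B)=R_{n-1}(\mathcal B)-R_n(\mathcal B)+2\,\mathbb E\big[(\mathcal B_n-y_0)(\mathcal B_n-(S\mathcal B)_n)\big],
$$

where the predictors are evaluated at $(x_0,T_n)$. The differences $R_{n-1}-R_n$ sum to at most one. The last term is the rate at which the risk decreases when $\mathcal B$ is moved towards $S\mathcal B$. So an algorithm can be persistently unstable only if one step of bagging persistently improves it. The following construction takes this step whenever the data favour it.

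**Definition 3.1 (Stabilized algorithm).** Put $\gamma_n=(n+1)^{-2}$, $W_0=0$ and $\mathcal B_0=\mathcal A_0$. For $n\ge0$, a sample $T$ of size $n$ and a point $z=(y,x)$, define recursively

$$
\begin{aligned}
\mathcal B_n(x,T)&=W_n(T)\,\mathcal A_n(x,T)+\big(1-W_n(T)\big)\,(S\mathcal B)_n(x,T),\\
g_n(T,z)&=\big(\mathcal B_n(x,T)-y\big)\big(\mathcal A_n(x,T)-(S\mathcal B)_n(x,T)\big),\\
\widetilde W_n(T,z)&=W_n(T)-\tfrac14W_n(T)\big(1-W_n(T)\big)\,g_n(T,z),\\
W_{n+1}(T_{n+1})&=\gamma_{n+1}+\frac{1-\gamma_{n+1}}{n+1}\sum_{i=1}^{n+1}\widetilde W_n(T_{n+1}^{\setminus i},z_i).
\end{aligned}
$$

The algorithm $\mathcal B$ has no tuning parameter and uses $\mathcal A$ only as a black box. It is a convex combination of fits of $\mathcal A$ on subsamples, with weights that depend on the training data. It is symmetric if $\mathcal A$ is.

**Theorem 3.2 (Stability at constant cost).** *For every algorithm $\mathcal A$ and every distribution $P$, the algorithm $\mathcal B$ of Definition 3.1 has the following properties.*

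*(i) Stability:*
$$\sum_{n=1}^\infty s_n(\mathcal B)\le14 .$$

*(ii) Accuracy: for all integers $1\le a\le b$,*
$$\sum_{n=a}^b\Big[R_n(\mathcal B)-R_n(\mathcal A)+\tfrac12d_n(\mathcal A,\mathcal B)\Big]\le16\log(a+1).$$

Taking $a=1$ shows that the cumulative excess risk never exceeds $12$. On average over $N<n\le2N$, the instability is at most $14/N$ and the excess risk is at most $16\log(N+2)/N$. For any $\tau>0$, at most $14/\tau$ sample sizes have $s_n(\mathcal B)>\tau$. The term $d_n$ shows that $\mathcal B$ departs from $\mathcal A$ only to the extent that it improves on it.

The bound of Soloff et al. (2024) holds for every data set, whereas $s_n$ is an expectation under i.i.d. sampling. The latter is what the theory of cross-validation requires.

One can also protect every single sample size while keeping the bound in (i).

**Corollary 3.3 (All sample sizes).** *For $L\ge1$ let $\mathcal B^L=L^{-1}\sum_{\ell=0}^{L-1}S^\ell\mathcal B$. Then $\sum_n s_n(\mathcal B^L)\le14$ and $s_n(\mathcal B^L)\le 14/L$ for all $n$. For all $n\ge L$,*

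$$
R_n(\mathcal B^L)\le\frac1L\sum_{k=n-L+1}^nR_k(\mathcal A)+\frac{16\log(n+1)}L .
$$

Definition 3.1 visits all subsamples. To obtain a polynomial-time algorithm, we pass through the data in one order, compete with our own earlier predictors, and then average over random orders.

The competitors are indexed by $e\in\{*\}\cup\{1,2,4,\dots\}$. Start from $\mathcal C_0=\mathcal A_0$ and the weights $w_{0,*}=0$ and $w_{0,m}=1/(2m)$ for $m=1,2,4,\dots$. With $\mathcal C_k=\mathcal C_0$ for $k<0$, and suppressing the training data, put

$$
\begin{aligned}
&f_{n,*}=\mathcal A_n(\cdot,T_n),\qquad f_{n,m}=\mathcal C_{n-m},\qquad \mathcal C_n=\sum_e w_{n,e}f_{n,e},\\
&r_{n,e}=\big(\mathcal C_n(x_{n+1})-y_{n+1}\big)\big(\mathcal C_n(x_{n+1})-f_{n,e}(x_{n+1})\big),\\
&w_{n+1,e}=\gamma_{n+1}\mathbf 1\{e=*\}+(1-\gamma_{n+1})\,w_{n,e}\,(1+r_{n,e}/4).
\end{aligned}
\tag{1}
$$

Let $\mathcal B'_0=\mathcal A_0$. For $n\ge1$, let $\mathcal B_n'$ be the average of $\mathcal C_n$ over $n$ independent uniform permutations of the training data, drawn independently for each $n$.

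Up to time $n$, all lags $m\ge n$ have predicted with $\mathcal C_0$ and can be merged. Hence a prediction of $\mathcal B'_n$ needs $O(n^2)$ fits of $\mathcal A$ and $O(n^3\log n)$ further operations and evaluations.

**Theorem 3.4 (Polynomial time).** *For every $\mathcal A$ and $P$, all $N\ge2$ and all $1\le a\le b$,*

$$
\sum_{n=1}^Ns_n(\mathcal B')\le26\big(\lceil\log_2N\rceil+1\big)^2,\qquad
\sum_{n=a}^b\big[R_n(\mathcal B')-R_n(\mathcal A)\big]\le16\log(a+1).
$$

## 4 Validity of the Jackknife and the Jackknife+

Fix $n\ge2$ and write $\hat y_j=\mathcal B_n(x_j,T_n)$ and $\hat y_j^{\setminus i}=\mathcal B_{n-1}(x_j,T_n^{\setminus i})$. Let $\widehat F$ be the empirical distribution function of the leave-one-out residuals $\hat u_i=y_i-\hat y_i^{\setminus i}$. Let $\widehat G$ be that of the values $\hat y_0^{\setminus i}+\hat u_i$. For $0\le\alpha_1\le\alpha_2\le1$ and $\delta\ge0$, the $\delta$-inflated Jackknife and Jackknife+ intervals are

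$$
PI^J_{\alpha_1,\alpha_2}(\delta)=\hat y_0+\big[Q^{\widehat F}_{\alpha_1}-\delta,\;Q^{\widehat F}_{\alpha_2}+\delta\big],\qquad
PI^{J+}_{\alpha_1,\alpha_2}(\delta)=\big[Q^{\widehat G}_{\alpha_1}-\delta,\;Q^{\widehat G}_{\alpha_2}+\delta\big].
$$

The conditional undercoverage of the Jackknife is

$$
U_{\alpha_1,\alpha_2}(\delta)=(\alpha_2-\alpha_1)-\mathbb P\big(y_0\in PI^J_{\alpha_1,\alpha_2}(\delta)\mid T_n\big).
$$

Let $U(\delta)\ge0$ be its supremum over all levels, and define $U^+(\delta)$ in the same way for the Jackknife+. Finally, put

$$
\widehat R_n=\frac1n\sum_{i=1}^n\hat u_i^2,\qquad R(T_n)=\mathbb E\big[(y_0-\hat y_0)^2\mid T_n\big],\qquad \varepsilon_n^2=\frac1n+s_n(\mathcal B)+s_{n-1}(\mathcal B).
$$

**Theorem 4.1 (Root-$n$ guarantees).** *Let $\mathcal A$ and $P$ be arbitrary and let $\mathcal B$ be as in Definition 3.1. Then*

$$
\frac1N\sum_{n=N+1}^{2N}\varepsilon_n^2\le\frac{29}N\quad\text{for all }N\ge1,
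$$

*and the following holds for every $n\ge2$.*

*(i) Risk estimation:* $\mathbb E\big(\widehat R_n-R(T_n)\big)^2\le8\varepsilon_n^2$.

*(ii) General case: for every $\delta>0$,*
$$\mathbb E\,U(\delta)^2\le40\,\varepsilon_n^2/\delta^2,\qquad\mathbb E\,U^+(2\delta)^2\le96\,\varepsilon_n^2/\delta^2 .$$

*(iii) Continuous case: under **CC**$(\kappa)$, the intervals without inflation satisfy*
$$\mathbb E\int_0^1U_{\alpha/2,\,1-\alpha/2}(0)^2\,d\alpha\le88\kappa^2\varepsilon_n^2,\qquad
\mathbb E\sup_{\alpha_1\le\alpha_2}|U_{\alpha_1,\alpha_2}(0)|^3\le528\kappa^2\varepsilon_n^2 .$$

Part (ii) and the first bound in (iii) give the root-$n$ rate. The uniform bound in (iii) gives the rate $n^{-1/3}$.

Parts (i)–(iii) hold for any algorithm, with its own $\varepsilon_n$. For $\mathcal B'$, the average of $\varepsilon_n^2$ is $O(\log^2N/N)$. For $\mathcal B^L$, we also have $\varepsilon_n^2\le1/n+28/L$ at every $n$.

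It matters that these bounds are quadratic in the leave-one-out perturbation, as in the variance bounds of Kale et al. (2011). The finite sample bound of Amann et al. (2023) is linear in it, and would give only the rate $n^{-1/4}$.

For a fixed distribution, summability forces $s_n=o(1/n)$ at most sample sizes. This is the regime of Bayle et al. (2020), whose argument we follow to obtain the next result. Let $\ell_n(y,x)=\mathbb E(y-\mathcal B_{n-1}(x,T_{n-1}))^2$ and $v_n=\operatorname{Var}\ell_n(z_0)$. Let $\hat v_n$ be the empirical variance of $\hat u_1^2,\dots,\hat u_n^2$.

**Theorem 4.2 (Exact confidence intervals).** *Fix a deterministic algorithm $\mathcal A$ and a distribution $P$. There is a set $\mathcal N\subseteq\mathbb N$ of asymptotic density one along which $n\,s_n(\mathcal B)\to0$. If $\liminf_n v_n>0$, which holds under **CC**$(\kappa)$, then along $\mathcal N$,*

$$
\sqrt{n/\hat v_n}\,\big(\widehat R_n-R(T_n)\big)\ \xrightarrow{d}\ N(0,1).
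$$

## 5 Necessity of adaptive weights and of exceptional sample sizes

### 5.1 On data-independent bagging

Let $p_n$ be distributions on $\{0,\dots,n\}$ that depend neither on the data nor on the algorithm. Put $\mathcal A^p_n=\sum_\ell p_n(\ell)(S^\ell\mathcal A)_n$. This covers subbagging with any deterministic or random schedule of subsample sizes.

**Proposition 5.1.** *Let $\mathcal X=\mathbb R$ and $1\le\rho\le N/102$. Suppose that $\sum_{n=1}^{2N}[R_n(\mathcal A^p)-R_n(\mathcal A)]\le\rho$ for all $\mathcal A$ and $P$. Then, for some $\mathcal A$ and $P$,*

$$\sum_{n=1}^{2N}s_n(\mathcal A^p)\ge10^{-5}N/\rho .$$

For such schemes the worst-case product of cumulative excess risk and total instability is thus of order at least $N$. In Theorem 3.2 both factors are bounded.

### 5.2 On a prescribed sample size

**Proposition 5.2.** *Let $L\ge1$ and $n\ge1000L$ be integers. There are a finite feature space and an algorithm $\mathcal A$ with the following property. If an algorithm $\mathcal D$ satisfies*

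$$R_n(\mathcal D)\le\max_{n-L<k\le n}R_k(\mathcal A)+10^{-3}\quad\text{for all }P,$$

*then $s_n(\mathcal D)\ge10^{-5}/L$ for some $P$.*

Here $\mathcal D$ is arbitrary and need not be an ensemble. The case $L=1$ shows that matching the risk of $\mathcal A$ at every sample size is incompatible with vanishing instability. Instability $O(1/n)$ at a prescribed $n$ can cost a constant fraction of the sample. So the summation over $n$ in Theorem 3.2 cannot be removed, and the order $1/L$ in Corollary 3.3 is optimal for $\log n\ll L\ll n$.

## 6 Summary

Under squared loss, every learning curve can be matched, up to a bounded cumulative error, by an algorithm with summable instabilities. For that algorithm, cross-validation gives root-$n$ conditional guarantees at most sample sizes without holding out data. The familiar conflict between stability and accuracy is real, but for each distribution it is confined to few sample sizes.

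The guarantees concern the modified predictor, as the counterexamples cited in Section 1.1 require. The exceptional sample sizes depend on the unknown distribution. We leave open whether the logarithms in Theorem 3.4 are needed and how far the number of fits can be reduced.

## A Extensions and further remarks

**Vector-valued responses.** Suppose that responses and predictions lie in a convex subset of diameter at most one of a separable Hilbert space. After replacing products by inner products, Theorem 3.2 and its proof are unchanged. Up to scaling, this covers class probabilities under the Brier score. It also covers predictive distribution functions for an arbitrary real response, through the embedding $y\mapsto\mathbf 1\{y\le\cdot\}\in L^2(\nu)$ for a probability measure $\nu$.

**Unbounded responses.** The next result covers bounded regression functions with, for example, Gaussian noise. Predictions still lie in $[0,1]$.

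**Proposition A.1.** *Let $\sigma\ge1$. For every $\mathcal A$ there is an algorithm $\mathcal B$, depending only on $\mathcal A$ and $\sigma$, with the following property. If $y_0$ is real-valued and $\sup_{t\in[0,1]}\mathbb E[(y_0-t)^2\mid x_0]\le\sigma^2$ almost surely, then Theorem 3.2 holds with $69\sigma^2$ and $96\sigma^2$ in place of $14$ and $16$.*

## B Proofs for Section 3 and Appendix A

**Lemma B.1.** *Let $y,p,q_1,\dots,q_k\in[0,1]$, let $q$ be the mean of the $q_i$, and put $r=(p-y)(p-q)$. Then*

$$
16\log(1+r/4)\ \ge\ 4r-(p-q)^2\ \ge\ \frac1k\sum_{i=1}^k\big[2(p-y)^2-2(q_i-y)^2+(p-q_i)^2\big].
$$

*The second inequality holds for all real $y$.*

*Proof.* For the first inequality, use $\log(1+u)\ge u-u^2$ for $u\ge-1/2$, together with $r^2\le(p-q)^2$. For the second, average the identity

$$4(p-y)(p-q_i)=2(p-y)^2-2(q_i-y)^2+2(p-q_i)^2$$

over $i$, and bound $(p-q)^2$ by the mean of the $(p-q_i)^2$. ∎

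We also use that $\prod_{n\ge1}(1-\gamma_n)=1/2$.

*Proof of Theorem 3.2.* Evaluate all predictors at $(x_0,T_n)$, and put

$$
r_n^{\mathcal A}=(\mathcal B_n-y_0)(\mathcal B_n-\mathcal A_n),\qquad r_n^S=(\mathcal B_n-y_0)\big(\mathcal B_n-(S\mathcal B)_n\big).
$$

By the definition of $\mathcal B_n$, we have $r_n^{\mathcal A}=-(1-W_n)g_n$ and $r_n^S=W_ng_n$. Therefore

$$
\widetilde W_n(T_n,z_0)=W_n\,(1+r_n^{\mathcal A}/4),\qquad 1-\widetilde W_n(T_n,z_0)=(1-W_n)(1+r_n^S/4).
\tag{2}
$$

Induction using (2) shows that $\mathcal B_n\in[0,1]$ and that $\gamma_n\le W_n\le1-\frac12(\frac34)^n$ for $n\ge1$. So all logarithms below are bounded.

The weight $W_{n+1}$ is at least the mean of the $\widetilde W_n(T_{n+1}^{\setminus i},z_i)$. Also, $1-W_{n+1}$ equals $1-\gamma_{n+1}$ times the mean of the $1-\widetilde W_n(T_{n+1}^{\setminus i},z_i)$. Each pair $(T_{n+1}^{\setminus i},z_i)$ is distributed as $(T_n,z_0)$. Concavity of the logarithm and (2) give, for $n\ge1$,

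$$
\begin{aligned}
\mathbb E\log W_{n+1}&\ge\mathbb E\log W_n+\mathbb E\log(1+r_n^{\mathcal A}/4),\\
\mathbb E\log(1-W_{n+1})&\ge\mathbb E\log(1-W_n)+\log(1-\gamma_{n+1})+\mathbb E\log(1+r_n^S/4).
\end{aligned}
\tag{3}
$$

Now apply Lemma B.1, first with $q=\mathcal A_n$ and then with $q_i=\mathcal B_{n-1}(x_0,T_n^{\setminus i})$. This gives

$$
\begin{aligned}
16\,\mathbb E\log(1+r_n^{\mathcal A}/4)&\ge2\big[R_n(\mathcal B)-R_n(\mathcal A)\big]+d_n(\mathcal A,\mathcal B),\\
16\,\mathbb E\log(1+r_n^S/4)&\ge2\big[R_n(\mathcal B)-R_{n-1}(\mathcal B)\big]+s_n(\mathcal B).
\end{aligned}
\tag{4}
$$

Sum the first line of (3) over $a\le n\le b$. Since $W_{b+1}\le1$ and $W_a\ge\gamma_a$,

$$\sum_{n=a}^b\mathbb E\log(1+r_n^{\mathcal A}/4)\le2\log(a+1).$$

Together with the first line of (4), this proves (ii).

Sum the second line of (3) over $1\le n\le N$. Since $1-W_1=1-\gamma_1$, we obtain $\sum_{n\le N}\mathbb E\log(1+r_n^S/4)\le\log2$. The risks in the second line of (4) telescope, so

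$$\sum_{n=1}^Ns_n(\mathcal B)\le16\log2+2\big[R_0(\mathcal B)-R_N(\mathcal B)\big]\le16\log 2+2<14.\qquad∎$$

*Proof of Corollary 3.3.* Let $\mathcal D$ be any algorithm. Jensen's inequality gives $R_n(S\mathcal D)\le R_{n-1}(\mathcal D)$ for $n\ge1$. For $n\ge2$, suppressing $x_0$,

$$
\begin{aligned}
(S\mathcal D)_n(T_n)-(S\mathcal D)_{n-1}(T_n^{\setminus i})
={}&\frac1n\sum_{j\ne i}\big[\mathcal D_{n-1}(T_n^{\setminus j})-\mathcal D_{n-2}(T_n^{\setminus ij})\big]\\
&+\frac1{n(n-1)}\sum_{j\ne i}\big[\mathcal D_{n-1}(T_n^{\setminus i})-\mathcal D_{n-2}(T_n^{\setminus ij})\big].
\end{aligned}
$$

The right side is a convex combination. Squaring, applying Jensen's inequality and averaging over $i$ gives $s_n(S\mathcal D)\le s_{n-1}(\mathcal D)$. This also holds for $n=1$, where both sides vanish. By convexity of $s_n$ and $R_n$,

$$s_n(\mathcal B^L)\le\frac1L\sum_{\ell<L}s_{n-\ell}(\mathcal B),\qquad R_n(\mathcal B^L)\le\frac1L\sum_{\ell<L}R_{n-\ell}(\mathcal B),$$

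the latter for $n\ge L$. The claims follow from Theorem 3.2. ∎

*Proof of Theorem 3.4.*

*Step 1: the sequential algorithm.* In (1) we have $\sum_ew_{n,e}r_{n,e}=0$. Hence the weights remain a probability vector, and

$$w_{n+1,*}\ge w_{n,*}(1+r_{n,*}/4),\qquad w_{a,*}\ge\gamma_a .$$

Taking logarithms and using Lemma B.1 as above gives $\sum_{n=a}^b[R_n(\mathcal C)-R_n(\mathcal A)]\le16\log(a+1)$. Since $R_n(\mathcal B')\le R_n(\mathcal C)$ by Jensen's inequality, the risk bound follows.

Put $\beta_t=\mathcal C_t(x_0,T_t)$, with $\beta_t=\beta_0$ for $t<0$, and let $\|\cdot\|$ denote the $L^2$ norm. For a dyadic lag $m$, the inequality $w_{N+1,m}\le1$ gives $\sum_{n=1}^N\log(1+r_{n,m}/4)\le\log(4m)$. By Lemma B.1,

$$\sum_{n=1}^N\|\beta_n-\beta_{n-m}\|^2\le16\log(4m)+2\sum_{n=1}^N\big[R_{\max(n-m,0)}(\mathcal C)-R_n(\mathcal C)\big].$$

The last sum telescopes and is at most $m$. Hence

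$$
\sum_{t\in\mathbb Z}\|\beta_t-\beta_{t-m}\|^2\le16\log(4m)+2m\le25m .
\tag{5}
$$

*Step 2: symmetrization.* Let $\Pi_n$ be the orthogonal projection in $L^2$ that averages over all permutations of $z_1,\dots,z_n$, with $\Pi_0$ the identity. The ranges decrease in $n$. So the operators $E_n=\Pi_{n-1}-\Pi_n$ are mutually orthogonal projections, and $E_n\Pi_n=0$.

Let $\bar{\mathcal C}$ be the symmetric algorithm with $\bar{\mathcal C}_n(x_0,T_n)=\Pi_n\beta_n$. Then

$$
s_n(\bar{\mathcal C})=\|\Pi_n(\beta_n-\beta_{n-1})-E_n\beta_{n-1}\|^2\le\|\beta_n-\beta_{n-1}\|^2+\|E_n\beta_{n-1}\|^2 .
\tag{6}
$$

We bound the sum of the last terms by a Rademacher–Menshov decomposition on a shifted dyadic grid. Put $J=\lceil\log_2N\rceil$ and fix $u\in\{0,\dots,2^J-1\}$. Let $\tau_j(k)$ be the largest integer $t\le k$ with $t\equiv u\pmod{2^j}$. Then

$$\beta_k=\beta_{\tau_J(k)}+\sum_{j=0}^{J-1}\big(\beta_{\tau_j(k)}-\beta_{\tau_{j+1}(k)}\big).$$

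If $\tau_j(k)=t$, then the $j$-th increment depends only on $t$, and it equals either $0$ or $\beta_t-\beta_{t-2^j}$. Group the indices $k$ by the value of $\tau_j(k)$ and apply Bessel's inequality within each group. This gives

$$\sum_{k=0}^{N-1}\big\|E_{k+1}\big(\beta_{\tau_j(k)}-\beta_{\tau_{j+1}(k)}\big)\big\|^2\le\sum_{t\equiv u\ (\mathrm{mod}\ 2^j)}\|\beta_t-\beta_{t-2^j}\|^2 .$$

By (5), the average of the right side over $u$ is at most $25$. The function $\tau_J$ takes at most two values on $\{0,\dots,N-1\}$, so the corresponding sum for $\beta_{\tau_J(k)}$ is at most $2$. The Cauchy–Schwarz inequality and averaging over $u$ yield

$$\sum_{n=1}^N\|E_n\beta_{n-1}\|^2\le(J+1)(25J+2).$$

With (5) and (6), we conclude that $\sum_{n\le N}s_n(\bar{\mathcal C})\le25(J+1)^2$.

*Step 3: Monte Carlo error.* Given the data, $\mathcal B'_n-\bar{\mathcal C}_n$ is centred and has variance at most $1/(4n)$ for $n\ge1$. It vanishes for $n\le1$, and these errors are conditionally independent for different $n$. They therefore add at most $(1+\log N)/2\le(J+1)^2$ to the total instability. ∎

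*Proof of Proposition A.1.* Put $\eta=1/(24\sigma^2)$. For $e\in\{\mathcal A,S\}$ define $r_n^e$ as before, and let $D^e$ be $\mathcal B_n-\mathcal A_n$ or $\mathcal B_n-(S\mathcal B)_n$, respectively. Set

$$X^e=\eta r_n^e-\tfrac{\eta}{12}(D^e)^2,\qquad\phi^e=\max\{\tfrac12,\,1+X^e\}.$$

In Definition 3.1, replace the mean of the $\widetilde W_n$ by the ratio

$$\frac{\operatorname{mean}_i\,[W_n\phi^{\mathcal A}]}{\operatorname{mean}_i\,[W_n\phi^{\mathcal A}+(1-W_n)\phi^S]},$$

where the $i$-th terms are evaluated at $(T_{n+1}^{\setminus i},z_i)$.

The moment assumption gives $\mathbb E[(X^e)^2\mid T_n,x_0]\le\frac\eta6(D^e)^2$. We also have $\phi^e\le1+X^e+(X^e)^2/2$ and $W_nr_n^{\mathcal A}+(1-W_n)r_n^S=0$. So the denominator has expectation at most one, and its logarithm has nonpositive expectation. Therefore (3) holds with $\phi^e$ in place of $1+r_n^e/4$.

Next, $\log\phi^e\ge X^e-(X^e)^2$ for every value of $X^e$. Hence

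$$96\sigma^2\,\mathbb E\log\phi^e\ge\mathbb E\big[4r_n^e-(D^e)^2\big].$$

By the second inequality of Lemma B.1, (4) holds with $96\sigma^2$ in place of $16$. We conclude as before, using $R_0\le\sigma^2$ and $96\log2+2<69$. ∎

## C Proofs for Section 4

Throughout, $s_n=s_n(\mathcal B)$ and $F(t)=\mathbb P(y_0-\hat y_0\le t\mid T_n)$.

### C.1 An auxiliary lemma

Let $\varphi$ be a bounded measurable map from $[-1,1]$ to a separable Hilbert space. Write $\mathbb E_i$ for integration over $z_i$ alone. Then

$$
\int\varphi\,d(\widehat F-F)=\frac1n\sum_{i=1}^nh_i+H,
\tag{7}
$$

where

$$h_i=\varphi(\hat u_i)-\mathbb E_i\varphi(\hat u_i),\qquad H=\frac1n\sum_{i=1}^n\mathbb E_0\big[\varphi(y_0-\hat y_0^{\setminus i})-\varphi(y_0-\hat y_0)\big].$$

For $i\ne j$ put

$$u_{ij}=y_i-\mathcal B_{n-2}(x_i,T_n^{\setminus ij}),\qquad \Delta_{ij}=u_{ij}-\hat u_i,\qquad D_{ij}=\varphi(\hat u_i)-\varphi(u_{ij}).$$

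Note that $\Delta_{ij}$ does not depend on $y_i$. The mean of $\mathbb E\Delta_{ij}^2$ over ordered pairs equals $s_{n-1}$.

The variable $\varphi(u_{ij})-\mathbb E_i\varphi(u_{ij})$ does not involve $z_j$. It is therefore orthogonal to every variable that is centred under $\mathbb E_j$. Using this fact and its counterpart with $i$ and $j$ exchanged,

$$
\mathbb E\langle h_i,h_j\rangle=\mathbb E\big\langle D_{ij}-\mathbb E_iD_{ij},\,D_{ji}-\mathbb E_jD_{ji}\big\rangle .
\tag{8}
$$

**Lemma C.1.** *If $\varphi$ is $\lambda$-Lipschitz, then $\mathbb E\|\int\varphi\,d(\widehat F-F)\|^2\le2\lambda^2\varepsilon_n^2$.*

*Proof.* We have $\mathbb E\|h_i\|^2\le\mathbb E\|\varphi(\hat u_i)-\varphi(0)\|^2\le\lambda^2$. By Jensen's inequality, $\mathbb E\|H\|^2\le\lambda^2s_n$. Centring does not increase second moments, so (8) gives

$$\mathbb E\langle h_i,h_j\rangle\le\tfrac12\lambda^2\big(\mathbb E\Delta_{ij}^2+\mathbb E\Delta_{ji}^2\big).$$

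Hence $\mathbb E\|n^{-1}\sum_ih_i\|^2\le\lambda^2(1/n+s_{n-1})$. Now use (7). ∎

### C.2 Proof of the main results

*Proof of Theorem 4.1.* The bound on the mean of $\varepsilon_n^2$ follows from Theorem 3.2(i). Part (i) is Lemma C.1 with $\varphi(u)=u^2$ and $\lambda=2$.

*Part (ii).* Let $\psi=1$ on $(-\infty,0]$, and let $-\psi'$ be the symmetric triangular density on $[0,\delta]$. Then $\|\psi'\|_2^2=4/(3\delta)$ and $\|\psi''\|_2^2=16/\delta^3$. The function

$$Z(t)=\int\psi(u-t)\,d(\widehat F-F)(u)$$

is continuously differentiable with compact support. Hence $\|Z\|_\infty^2\le\|Z\|_2\|Z'\|_2$.

The $L^2(\mathbb R)$-valued maps $u\mapsto\psi(u-\cdot)-\psi(-\,\cdot)$ and $u\mapsto\psi'(u-\cdot)$ are Lipschitz with constants $\|\psi'\|_2$ and $\|\psi''\|_2$. Lemma C.1 and the Cauchy–Schwarz inequality give

$$\mathbb E\|Z\|_\infty^2\le2\|\psi'\|_2\|\psi''\|_2\,\varepsilon_n^2\le10\,\varepsilon_n^2/\delta^2 .$$

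Since $\mathbf 1\{u\le t\}\le\psi(u-t)\le\mathbf 1\{u\le t+\delta\}$, we have for all $t$

$$\widehat F(t)\le F(t+\delta)+\|Z\|_\infty,\qquad F(t)\le\widehat F(t+\delta)+\|Z\|_\infty .$$

That is, $\|Z\|_\infty$ bounds the Lévy gauge of Amann et al. (2023). It follows that

$$F(Q^{\widehat F}_{\alpha_2}+\delta)\ge\alpha_2-\|Z\|_\infty,\qquad F\big((Q^{\widehat F}_{\alpha_1}-\delta)-\big)\le\alpha_1+\|Z\|_\infty .$$

So $U(\delta)\le2\|Z\|_\infty$, which proves the first bound.

For the Jackknife+ we use the comparison argument of Amann et al. (2023). Let $\nu$ be the fraction of indices $i$ with $|\hat y_0-\hat y_0^{\setminus i}|>\delta$. Put $\bar\nu=\mathbb E[\nu\mid T_n]$ and $c=\sqrt{\bar\nu/2}$. On the event $\nu\le c$, comparing quantiles gives

$$PI^{J+}_{\alpha_1,\alpha_2}(2\delta)\supseteq PI^J_{\alpha_1+c,\,\alpha_2-c}(\delta)\quad\text{whenever }\alpha_2-\alpha_1\ge2c .$$

If $\alpha_2-\alpha_1<2c$, the undercoverage is trivially at most $2c$. By Markov's inequality, $\mathbb P(\nu>c\mid T_n)\le\sqrt{2\bar\nu}$. Therefore $U^+(2\delta)\le U(\delta)+\sqrt{8\bar\nu}$. Since $\mathbb E\bar\nu\le s_n/\delta^2$, the second bound follows.

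*Part (iii).* Use (7) and (8) with $\varphi(u)=\mathbf 1\{u\le\cdot\}\in L^2[-1,1]$. Then $\mathbb E\|h_i\|^2\le1/2$.

The $i$-th summand of $H$ has $L^1$ norm at most $\mathbb E_0|\hat y_0-\hat y_0^{\setminus i}|$. Its supremum norm is at most $\kappa$ times this quantity. Hence $\mathbb E\|H\|^2\le\kappa s_n$.

Similarly, $\|D_{ij}\|_1=|\Delta_{ij}|$ and $\|\mathbb E_iD_{ij}\|_\infty\le\kappa\,\mathbb E_i|\Delta_{ij}|$. Expand (8) into four terms. Each of the three that contain $\mathbb E_i$ or $\mathbb E_j$ is at most $\frac\kappa2(\mathbb E\Delta_{ij}^2+\mathbb E\Delta_{ji}^2)$ in absolute value.

For the remaining term, $|D_{ij}|$ is the indicator of an interval of length $|\Delta_{ij}|$ with endpoint $u_{ij}$. Thus

$$|\langle D_{ij},D_{ji}\rangle|\le|\Delta_{ij}|\,\mathbf 1\{|u_{ij}-u_{ji}|\le2|\Delta_{ij}|\}+|\Delta_{ji}|\,\mathbf 1\{|u_{ij}-u_{ji}|\le2|\Delta_{ji}|\}.$$

In the first summand, $y_i$ enters only through $u_{ij}$, and it does so additively. Integrating over $y_i$ bounds its expectation by $4\kappa\,\mathbb E\Delta_{ij}^2$. The second summand is symmetric. So the mean of (8) over pairs is at most $11\kappa s_{n-1}$, and

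$$\mathbb E\int(\widehat F-F)^2\,dt\le\frac1n+22\kappa s_{n-1}+2\kappa s_n\le22\kappa\,\varepsilon_n^2 .$$

Put $e(\alpha)=F(Q_\alpha^{\widehat F})-\alpha$. Since $F$ is continuous, $U_{\alpha_1,\alpha_2}(0)=e(\alpha_1)-e(\alpha_2)$. Let $G$ be the empirical distribution function of the $F(\hat u_i)$. Then

$$\int_0^1e(\alpha)^2\,d\alpha=\int_0^1(Q^G_\alpha-\alpha)^2\,d\alpha=\int_0^1(G(v)-v)^2\,dv=\int(\widehat F-F)^2\,dF .$$

The middle equality holds because both sides equal the integral of $2|v-\alpha|$ over the region between the graph of $G$ and the diagonal. As $F$ has a density bounded by $\kappa$, we get $\mathbb E\int e^2\le22\kappa^2\varepsilon_n^2$.

The first claim now follows from $\int_0^1U_{\alpha/2,1-\alpha/2}(0)^2\,d\alpha\le4\int e^2$. Finally, $\alpha\mapsto e(\alpha)+\alpha$ is nondecreasing with values in $[0,1]$, which implies $\|e\|_\infty^3\le3\int e^2$. Together with $|U_{\alpha_1,\alpha_2}(0)|\le2\|e\|_\infty$, this gives the second claim. ∎

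*Proof of Theorem 4.2.* Since $\sum_ns_n<\infty$, Kronecker's lemma shows that the Cesàro means of $n(s_n+s_{n-1})$ tend to zero. A nonnegative sequence with this property tends to zero along a set $\mathcal N$ of density one.

Take $\varphi(u)=u^2$ in (7), and put $\rho_i=h_i-\ell_n(z_i)+\mathbb E\ell_n(z_0)$. The Efron–Stein inequality, applied conditionally on $z_i$, gives

$$
\mathbb E\rho_i^2\le\mathbb E\big(\hat u_i^2-\ell_n(z_i)\big)^2\le4(n-1)s_{n-1}.
\tag{9}
$$

For $i\ne j$, the variable $h_i$ is orthogonal to functions of $z_j$, so $\mathbb E\rho_i\rho_j=\mathbb Eh_ih_j$. As in Lemma C.1, the mean of these terms is at most $4s_{n-1}$, and $\mathbb EH^2\le4s_n$. Therefore

$$\mathbb E\Big(\widehat R_n-R(T_n)-\frac1n\sum_{i=1}^n\big[\ell_n(z_i)-\mathbb E\ell_n(z_0)\big]\Big)^2\le16s_{n-1}+8s_n ,$$

which is $o(1/n)$ along $\mathcal N$. The $\ell_n(z_i)$ are i.i.d. and bounded by one, so Lyapunov's central limit theorem applies when $\liminf v_n>0$. By (9), $\hat v_n-v_n\to0$ in probability along $\mathcal N$. Slutsky's lemma gives the claim.

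Finally, $\ell_n(y,x)=(y-m_n(x))^2+c_n(x)$ for some functions $m_n$ and $c_n$. Under **CC**$(\kappa)$, the variable $\ell_n(z_0)$ thus lies in any given interval of length $t$ with probability at most $2\kappa\sqrt t$. This bounds $v_n$ away from zero. ∎

## D Proofs for Section 5

For any algorithm $\mathcal D$ and any $I\subseteq\{1,\dots,n\}$, the Efron–Stein inequality gives

$$
\mathbb E\operatorname{Var}\big(\mathcal D_n(x_0,T_n)\mid z_0,(z_i)_{i\notin I}\big)\le\sum_{i\in I}\mathbb E\big(\mathcal D_n(x_0,T_n)-\mathcal D_{n-1}(x_0,T_n^{\setminus i})\big)^2 .
\tag{10}
$$

*Proof of Proposition 5.1.* Let $\Lambda_n$ have distribution $p_n$. First take $y\equiv1$ and $\mathcal A_k\equiv\mathbf 1\{k\ge k_0\}$. The excess risk at size $n$ is $\mathbb P(\Lambda_n>n-k_0)^2$ for $n\ge k_0$, and zero otherwise. Summing the hypothesis over $1\le k_0\le2N$ gives

$$\sum_{n=1}^{2N}\sum_{j\ge0}\mathbb P(\Lambda_n>j)^2\le2N\rho .$$

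Put $K=\lceil16\rho\rceil\le17\rho$. Each $n$ with $\mathbb P(\Lambda_n>K)>1/2$ contributes more than $4\rho$ to the left side. So at least $N/2$ sizes $n\in(N,2N]$ satisfy $\mathbb P(\Lambda_n\le K)\ge1/2$. Fix such an $n$.

Now let the $x_i$ be standard normal, and take

$$\mathcal A_k(x,T_k)=\tfrac12+\tfrac12\cos\Big(K^{-1/2}\sum_{i=1}^kx_i\Big).$$

Put $f=2\mathcal A^p_n-1$ and $g=2\mathcal A_n-1$. By the product formula for cosines, the cosine formed from a subsample of size $n-\ell$ has inner product at least $\frac12e^{-\ell/(2K)}$ with $g$. Hence $\mathbb Efg\ge\frac14e^{-1/2}>0.15$.

Let $|I|=6K\le N$, and let $\mathcal F$ be generated by the observations outside $I$. Then $|\mathbb E[g\mid\mathcal F]|\le e^{-3}<0.05$. It follows that $\mathbb E[(f-\mathbb E[f\mid\mathcal F])g]\ge0.1$, and so $\mathbb E\operatorname{Var}(\mathcal A_n^p\mid\mathcal F)\ge1/400$. By (10) and symmetry, $s_n(\mathcal A^p)\ge1/(2400K)$. Summing over the at least $N/2$ such sizes proves the claim. ∎

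*Proof of Proposition 5.2.* We draw $P$ at random, using the standard secret sharing scheme for monotone access structures (Benaloh and Leichter, 1990). Put

$$r=\Big\lfloor\frac n{1000L}\Big\rfloor,\qquad m=\Big\lceil\frac{n+1}{2r}\Big\rceil,\qquad a_k=\binom{n+1-k}{r}\Big/\binom{n+1}r .$$

Then $m\le\min(n,1002L)$. Moreover,

$$a_L\ge1-\frac{Lr}{n+1}\ge0.999,\qquad a_m\le\Big(1-\frac r{n+1}\Big)^m\le e^{-1/2}.$$

Choose $q$ such that $(1-q)^{\binom{n+1}r}=1/2$, and let $M$ be a large integer.

*The distribution.* Draw independent fair bits $\xi_1,\dots,\xi_M$. Declare each pair $(u,V)$, with $u\in\{1,\dots,M\}$ and $V$ an $r$-subset of $\{1,\dots,M\}$, to be *active* independently with probability $q$. For each active pair, independently give one bit to every member of $V$, uniformly at random subject to the bits summing to $\xi_u$ modulo two. The *table* of $v\in\{1,\dots,M\}$ lists the bits given to $v$, each labelled by its pair.

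Given all this, $P$ draws $(v,u)$ uniformly and outputs $x=(v,u,\text{table of }v)$ and $y=\xi_u$. The feature space is finite.

*The algorithm.* Write $(v_i,u_i)$ for the indices drawn for $z_i$. Say that a training sample *unlocks* the test point if some active pair $(u_0,V)$ has $V$ contained in the set formed by $v_0$ and the $v_i$ of the sample. This event can be recognized from the data, and on it $y_0$ can be computed.

Let $\mu$ predict $y_0$ if $T_n$ unlocks the test point, and $1/2$ otherwise. For $k\ge n-L$, let $\mathcal A_k$ be the same rule based on the first $n-L$ observations. For smaller $k$, let $\mathcal A_k\equiv1/2$.

*The lower bound.* Expectations now include the draw of $P$. The terms $o(1)$ refer to $M\to\infty$ and are uniform in $\mathcal D$. With probability $1-o(1)$, all sampled $v_i$ are distinct and $u_0$ differs from all other $u_i$. On this event, if the test point is not unlocked, then every active pair for $u_0$ has an unobserved bit. So $y_0$ is a fair bit given $(x_0,T_n)$. Consequently,

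$$\mathbb E(\mathcal D_n-y_0)^2=\mathbb E(\mathcal D_n-\mu)^2+\tfrac18+o(1).$$

For $n-L<k\le n$, the risks $R_k(\mathcal A)$ coincide for each $P$. Their mean over $P$ is $\frac142^{-a_L}+o(1)\le\frac18+10^{-4}+o(1)$. The hypothesis on $\mathcal D$ therefore gives $\|\mathcal D_n-\mu\|\le0.034+o(1)$.

Let $I$ consist of the $m$ indices whose terms on the right side of (10), averaged over $P$, are smallest. Resample the observations in $I$ from $P$, and mark the resulting predictions with a prime. The two samples share a fraction $a_m$ of their $r$-subsets, so

$$\|\mu-\mu'\|^2=\tfrac14\,\mathbb P(\text{exactly one sample unlocks})=\tfrac14\big(1-2^{a_m-1}\big)+o(1)\ge0.059+o(1).$$

By the triangle inequality, $\|\mathcal D_n-\mathcal D_n'\|\ge0.24-0.068-o(1)$. This exceeds $1/6$ once $M$ is large, for a choice of $M$ that does not depend on $\mathcal D$.

On the other hand, (10) bounds $\|\mathcal D_n-\mathcal D'_n\|^2$ by $2m$ times the mean of $s_n(\mathcal D)$ over $P$. Hence, for some $P$,

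$$s_n(\mathcal D)\ge\frac1{72m}\ge\frac{10^{-5}}L.\qquad∎$$
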